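# Formation of closed timelike curves for superluminal Lorentz invariant wave equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the scalar equations $\partial_\mu(F(X)\partial^\mu\phi)=0$, $X=\partial_\mu\phi\,\partial^\mu\phi$, on Minkowski spacetime $\mathbb R^{1+3}$, where $F$ is analytic and $F'(0)$ has the superluminal sign. Adams, Arkani-Hamed, Dubovsky, Nicolis and Rattazzi proposed that such equations can produce closed timelike curves. Whether this can happen for a solution arising from regular Cauchy data has been disputed. We prove that it can. For every such $F$ we construct a global smooth solution with compactly supported data, dispersing in both time directions, whose acoustic metric has a closed timelike curve. We also construct a solution with a closed null geodesic on the boundary of its Cauchy development. The proof uses two large wave packets, a time function which degenerates only along one closed curve, and energy estimates with a polynomial loss at that curve.

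## 1. Introduction

We study the quasilinear wave equation

$$\mathcal E(\phi):=\partial_\mu\big(F(X)\,\partial^\mu\phi\big)=0,\qquad X=\eta^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi, \tag{1.1}$$

on $(\mathbb R^{1+3},\eta)$, with signature $(-+++)$ and $F(0)=1$. It is the field equation of the $P(X)$, or k-essence, models. Its linearization at $\phi$ is $w\mapsto\partial_\mu(G^{\mu\nu}\partial_\nu w)$, where

$$G^{\mu\nu}[\phi]=F\eta^{\mu\nu}+2F'\,\partial^\mu\phi\,\partial^\nu\phi .$$

For small $|X|$ the equation is hyperbolic. Signals then follow the causal curves of the acoustic metric

$$g[\phi]=(G/F)^{-1}=\eta-\kappa(X)\,d\phi\otimes d\phi,\qquad \kappa=\frac{2F'}{F+2XF'}. \tag{1.2}$$

If $F'(0)<0$, as for the relativistic membrane $F=(1+X)^{-1/2}$, the cones of $g$ lie inside those of $\eta$ and no causal curve is closed. If $F'(0)>0$, the cones of $g$ are wider and the equation is called *superluminal*. Two examples are the quartic model $F=1+X$ and the superluminal Born–Infeld equation $F=(1-X)^{-1/2}$. The latter describes Lorentzian minimal graphs in $\mathbb R^{2,3}$.

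Adams, Arkani-Hamed, Dubovsky, Nicolis and Rattazzi [2] argued that two superluminal bubbles, passing each other at high speed and with nonzero impact parameter, create closed timelike curves. This is the classical argument for their positivity bound on the quartic coupling. Related constructions with shock waves were discussed by Shore [22] and by Camanho, Edelstein, Maldacena and Zhiboedov [6].

The configuration in [2] is not a smooth solution of (1.1), and the argument has been contested. Bruneton [4] and Babichev, Mukhanov and Vikman [3] pointed out that the dynamics of the bubbles might invalidate it, and they proposed an analogue of Hawking's chronology protection conjecture [12]. Geroch [10] stressed that the question has to be decided by the initial value problem. Papallo and Reall [21] argued that the proposed configurations do not arise from legitimate data, because the initial surface is not everywhere spacelike for the effective metric. Eperon, Reall and Sbierski [8] proved that superluminal equations have unique maximal globally hyperbolic developments.

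For the related Galileon model, Evslin and Qiu [9] proposed a configuration with closed timelike curves and left its backward evolution open. Quantum effects near such curves are studied in [5, 15]. Kaplan, Rajendran and Serra [15] assume that the curves occur for (1.1), and remark that no explicit solution has been constructed. In general relativity, Ori [20] constructed spacetimes with a closed null geodesic on the boundary of a Cauchy development. We know of no earlier proof that closed causal curves arise from regular localized data for (1.1).

### 1.1. Main results

**Theorem 1.1.** *Let $F$ be real analytic near $0$, with $F(0)=1$ and $F'(0)>0$. For every sufficiently small $\epsilon_0>0$, equation (1.1) has a solution $\phi\in C^\infty(\mathbb R^{1+3})$ with the following properties.*

1. *The support of $\phi$ is compact in each slab $\{|t|\le T\}$, and $|X|\le\epsilon_0$ everywhere.*
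2. *We have $\sup_t\|\partial\phi(t)\|_{L^2}<\infty$ and $|\partial^k\phi|\le C_k(1+|t|)^{-1}$ for all $k\ge1$. As $t\to\pm\infty$, $\phi$ approaches free waves in the energy norm.*
3. *The metric $g[\phi]$ has a smooth closed timelike curve. All its closed causal curves lie in a compact set.*

*There is also a solution which satisfies 1, 2 and, in place of 3, the following.*

4. *The metric $g[\phi]$ has exactly one closed causal curve. It is a null geodesic, and it lies on the future Cauchy horizon of $\{t=-T\}$ for all large $T$.*

**Corollary 1.2.** *For every $k\geq1$ and $\epsilon_0>0$ there are $C_c^\infty$ data on $\{t=0\}$ with*

$$\|\partial\phi(0)\|_{L^2}+\sum_{j=1}^k\|\partial^j\phi(0)\|_{L^\infty}\le\epsilon_0$$

*which have a global smooth solution containing a closed timelike curve in $\{t>0\}$ and no closed causal curve in $\{t\le0\}$.*

**Remark 1.3.**

- (*Sharpness of the sign.*) Suppose $F$ is analytic and $F'(0)\neq0$. Then solutions with small $|X|$ can have closed causal curves if and only if $F'(0)>0$.
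- (*Determination by the data.*) A closed causal curve cannot lie inside a globally hyperbolic development. In property 4 it lies on the boundary, so the data determine the metric along it by continuity.
- (*Weak fields.*) Equation (1.1) is invariant under $\phi\mapsto\rho\,\phi(\cdot/\rho)$. For large $\rho$, any finite number of derivatives of order at least two become uniformly small, while $X$ stays small. Thus no smallness condition on finitely many polynomial Lorentz scalars in the derivatives of $\phi$ excludes closed timelike curves.
- (*Limitations.*) We do not prove that the closed curves persist for an open set of data, and we do not treat $F'(0)=0$. The theorem is classical and does not bear on the quantum effects in [5, 15].

### 1.2. Comments on the proof

The solution is close to the sum of two wave packets of frequency $\lambda\gg1$ and gradient of order one. They move in opposite directions along the $x$-axis and have disjoint supports. We divide spacetime into the passing region I, where $|t|\lesssim1$, the diffraction region II, where $1\lesssim|t|\le\lambda^{15}$, and the dispersive region III.

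- **Step 1.** We choose the envelopes so that the averaged metric has a time function which degenerates only on one closed null curve.
- **Step 2.** We make the approximate solution exact in a layer of thickness $\lambda^{-3}$ containing this curve. We then adjust the amplitude so that the oscillating metric has a time function $\tau$ of the same kind.
- **Step 3.** We remove the remaining error by solving from $\{\tau=0\}$ in both directions. The correction vanishes near the curve.
- **Step 4.** We continue the solution through regions II and III.

The main difficulty is in Step 3. A signal can circle the curve a number of times which is a power of $\lambda$, so a fixed loss on each circuit would be fatal. However, the coefficient $Q$ of $-\partial_\tau^2$ satisfies $Q\gtrsim\tau^2$ and $|\partial Q|\lesssim\sqrt Q$. This gives an energy inequality $|E'|\le CE/|\tau|$, whose loss is only polynomial. Estimates with such a singular rate are familiar for weakly hyperbolic equations [19].

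The correction of accurate WKB solutions follows the general scheme of Guès [11]; see [7] for waves of large amplitude. The shear in Section 3.3 removes the oscillation of the vector field $\partial_u-(\partial_u\phi)^2\partial_v$. For the membrane equation, the corresponding vector field was used as a multiplier by Wang and Wei [24], and coordinates adapted to a plane wave were used by Abbrescia and Wong [1]. The averaging along a flow in Lemma 3.1 is a standard device for damped waves [23].

### 1.3. Arrangement of the paper

Section 2 contains notation, the properties of the packets and a perturbation lemma. Sections 3, 4 and 5 treat regions I, II and III, and Section 5 completes the proofs. The packets are constructed in the appendix.

## 2. Preliminaries

### 2.1. Notations

After multiplying $\phi$ by a constant we may assume $2F'(0)=1$, so that $\kappa(0)=1$. We use coordinates $(t,x,y,z)$ and put

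$$u=t-x,\qquad v=t+x,\qquad \mathbf y=(y,z),\qquad \iota(u,v,y,z)=(v,u,-y,z).$$

Then $\eta^{-1}(df,df)=-4f_uf_v+|\nabla_{\mathbf y}f|^2$, and $\iota$ is an isometry. The vector $\partial_t$ is timelike for $g$ and fixes the time orientation. A function $f$ is *temporal* if $G(df,df)<0$ and $\partial_tf>0$.

We fix an even smooth function $\chi$, nonincreasing on $[0,\infty)$, equal to $1$ on $[-1,1]$ and to $0$ outside $(-2,2)$. The symbol $\Gamma$ denotes the translations, rotations, boosts and scaling.

The parameter $\lambda$ is always sufficiently large. In the proofs, constants do not depend on $\lambda$ or on the amplitude $\alpha\in[\frac12,2]$ introduced below. A family of functions is *tempered* if each of its derivatives is bounded by a power of $\lambda$. It is *negligible* if each derivative is uniformly $O(\lambda^{-N})$ for every $N$. Both definitions include the derivative of order zero.

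### 2.2. Wave packets

Introduce the boosted coordinates $u'=\lambda u$, $v'=v/\lambda$, $t'=(u'+v')/2$. We write $\partial'$ for the Cartesian derivatives of this frame. Put

$$V=\arctan v',\qquad \Omega=\cos V,\qquad Y=\Omega\,\mathbf y,\qquad U=u-\frac{v|Y|^2}{\lambda^2}=u-\frac{v|\mathbf y|^2}{\lambda^2+v^2}. \tag{2.1}$$

**Proposition 2.1.** *Let $a(u,y,z)\in C_c^\infty$ be even in $z$ and supported in $\{|u|\le1,\ y\ge\frac32\}$. There is a smooth function $\phi_A$ on $\mathbb R^{1+3}$, even in $z$ and depending continuously on $\alpha$, with these properties.*

- **(P1)** *$\mathcal E(\phi_A)$ is negligible.*
- **(P2)** *On $\operatorname{supp}\phi_A$ we have $|U|\le1$ and $|Y|^2\le\lambda$, hence $|u|\le1+|v|/\lambda$. If also $|v|<\sqrt\lambda$, then $y\ge1$.*
- **(P3)** *$|\partial'^k\phi_A|\lesssim_k\lambda^{-1}\Omega\langle Y\rangle^{-2}$ and $|\partial'^k\phi_A|\lesssim_k(\lambda+|t'|)^{-1}$.*
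- **(P4)** *On each fixed slab $\{|t|\le T\}$,*
$$\big|\partial_u^j\partial_{v,\mathbf y}^k\big(\phi_A-\sqrt2\,\alpha\lambda^{-1}a\sin\lambda u\big)\big|\lesssim_{j,k,T}\lambda^{j-2}.$$
- **(P5)** *$\|\partial\Gamma^I\phi_A(t)\|_{L^2}\lesssim_I\lambda^{|I|+1}$ for $|t|\ge\lambda^2$.*

The proof is in the appendix. We set

$$\phi_B=\phi_A\circ\iota,\qquad \phi_{\rm app}=\phi_A+\phi_B .$$

By (P2), a common point of the two supports would satisfy $|u|,|v|\le2$, and then both $y\ge1$ and $y\le-1$. So the supports are disjoint, and $\mathcal E(\phi_{\rm app})$ is negligible. By (P3),

$$|\partial^k\phi_A|\lesssim\lambda^{k-1},\qquad |\partial_u\phi_A|\lesssim\langle Y\rangle^{-2},\qquad |\nabla_{\mathbf y}\phi_A|\lesssim\lambda^{-1},\qquad |\partial_v\phi_A|\lesssim\lambda^{-2}.$$

In particular $X=O(\lambda^{-2})$ for $\phi_{\rm app}$, and

$$G[\phi_A]=\eta^{-1}+4(\partial_u\phi_A)^2\,\partial_v\otimes\partial_v+O(\lambda^{-1}). \tag{2.2}$$

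### 2.3. Energy identity

For a symmetric tensor $A^{\mu\nu}$ and a vector field $Z$, define the current

$$J_A^\mu[w,Z]=\tfrac12Z^\mu A(dw,dw)-A^{\mu\nu}\partial_\nu w\,Zw .$$

For the divergence with respect to any volume form, we have

$$\operatorname{div}J_A[w,Z]+\operatorname{div}(A\,dw)\,Zw=\tfrac12\big(\operatorname{Lie}_ZA+(\operatorname{div}Z)A\big)(dw,dw). \tag{2.3}$$

### 2.4. A perturbation lemma

We use the standard local theory for scalar quasilinear equations whose principal coefficients satisfy $-A^{00}\ge c>0$ and $(A^{ij})\ge c$ [13, 14]. Smooth compactly supported data have a unique smooth local solution, with finite speed of propagation. It continues as long as its $C^2$ norm is bounded and its gradient stays in a compact set on which these conditions hold.

Let $I=[\sigma_0,\sigma_1]$ with $1\le|I|\le\lambda^C$. On $I\times\mathbb R^3$, with $x^0=\sigma$, fix a volume form whose density is tempered and comparable to $1$. Let $\mathcal Lw=\operatorname{div}(A\,dw)$, where $A$ is symmetric and tempered, $-A^{00}\ge\lambda^{-C}$ and $(A^{ij})\ge\lambda^{-C}$. Consider

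$$\mathcal Lw+B^{\mu\nu}(\cdot,\partial w)\,\partial_\mu\partial_\nu w+B^\mu(\cdot,\partial w)\,\partial_\mu w=f. \tag{2.4}$$

The coefficients $B$ are assumed tempered for $|\partial w|\le\lambda^{-C}$, with $B(\cdot,0)$ negligible.

**Lemma 2.2.** *Suppose that for every $s\ge5$ there are finitely many tempered vector fields $Z_i$, products $D_i$ of at most $s$ tempered vector fields, and a function $\beta(\sigma)\ge0$ with $\int_I\beta\le C_s\log\lambda$, such that $J=\sum_iJ_A[D_iw,Z_i]$ satisfies*

$$J^0\ge\lambda^{-C_s}|\partial^{\le s}\partial w|^2,\qquad \operatorname{div}J+\sum_iD_i\mathcal Lw\cdot Z_iD_iw\le\beta J^0 \tag{2.5}$$

*for all smooth $w$. Let $f$ and the data at $\sigma_0$ be negligible, with spatial support in a ball whose radius is a power of $\lambda$. Then (2.4) has a smooth negligible solution on $I\times\mathbb R^3$, with spatial support in such a ball.*

*Proof.* Fix $s$ and let $N(\sigma)=\|\partial^{\le s}\partial w(\sigma)\|_{L^2}$. The equation shows that $N(\sigma_0)=O(\lambda^{-\infty})$. Make the bootstrap assumption $N\le\lambda^{-M}$, with $M$ large. The exponents $C$ below do not depend on $M$.

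By Sobolev embedding, $B(\cdot,\partial w)$ and its first derivatives are $O(\lambda^{C-M})$. Apply $D_i$ to (2.4). In each product that results, at most one factor has more than $(s+1)/2\le s-2$ derivatives on $\partial w$. Hence

$$D_i\mathcal Lw=D_if-\operatorname{div}(B\,dD_iw)+R_i,\qquad \|R_i\|_{L^2}\le\lambda^{C-M}N,$$

where now $B=(B^{\mu\nu})$, taken symmetric. Apply (2.3) to $B$ and put

$$E=\int\Big(J^0+\sum_iJ_B^0[D_iw,Z_i]\Big).$$

For large $M$ we have $E\ge\frac12\int J^0$, and (2.5) gives

$$E'\le(2\beta+|I|^{-1})E+O(\lambda^{-\infty}).$$

The Grönwall factor is a power of $\lambda$. Thus $N=O(\lambda^{-\infty})$, which closes the bootstrap and gives existence on $I$. The propagation speed is at most a power of $\lambda$. Since $s$ is arbitrary, $w$ is negligible. ∎

## 3. Smooth solution in the passing region I

### 3.1. The averaged metric

Let $\theta(u)=\tanh\frac{u}{1-u^2}$ for $|u|<1$, and $\theta(u)=\operatorname{sgn}u$ otherwise. Let $\Theta$ be the primitive of $\theta$ which equals $|u|$ for $|u|\ge1$. Then $0<\Theta\le1$ on $[-1,1]$. Put

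$$h=1-\theta(u)^2+2y\,\theta'(u),\qquad \zeta=y+\Theta(u)-3 .$$

Choose a smooth radial function $0\le\chi_0\le1$ on $\mathbb R^2$, supported in the disc of radius $\frac12$, with $1-\chi_0^2\sim\min(1,\zeta^2+z^2)$. Define

$$a=\sqrt h\,\chi_0(\zeta,z),\qquad b=a\circ\iota .$$

The support of $a$ lies in $\{|u|\le1,\ \frac32\le y\le\frac72,\ |z|\le\frac12\}$. The function $a$ is smooth, because for $|u|<1$

$$\sqrt h=\operatorname{sech}\Big(\frac u{1-u^2}\Big)\Big(1+2y\frac{1+u^2}{(1-u^2)^2}\Big)^{1/2}.$$

We use this $a$ in Proposition 2.1. Averaging (2.2) over the oscillation suggests the inverse metric

$$\bar G_\alpha=\eta^{-1}+4\alpha^2\big(a^2\,\partial_v\otimes\partial_v+b^2\,\partial_u\otimes\partial_u\big),\qquad \bar G=\bar G_1 .$$

**Lemma 3.1.** *There are an embedded closed curve $\gamma\subset\{z=0,\ |(t,x,y)|<9\}$ and a smooth function $\bar\tau$, even in $z$, with the following properties. All derivatives of $\bar\tau-2t$, including that of order zero, are bounded, and $\partial_t\bar\tau\ge1$. The curve $\gamma$ is an integral curve of $-\bar G\,d\bar\tau$ contained in $\{\bar\tau=0\}$. Finally,*

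$$\bar q:=-\bar G(d\bar\tau,d\bar\tau)\sim\min\big(1,\operatorname{dist}(\cdot,\gamma)^2\big). \tag{3.1}$$

*Proof. Step 1: a function with causal gradient.* Choose a smooth nondecreasing function $\ell(y)$ which vanishes for $y\le-1$ and is constant for $y\ge6$. We require $\ell'(y)+\ell'(-y)\le2$, with equality for $|y|\le5$. Then $\ell=2y$ on $[1,5]$. Set

$$\tau_0=u+v+\theta(u)\ell(y)+\theta(v)\ell(-y),\qquad L=-\bar G\,d\tau_0,\qquad q_0=L\tau_0 .$$

These objects are invariant under $\iota$.

We have $\partial_u\tau_0,\partial_v\tau_0\ge1$ and $|\partial_y\tau_0|\le2$. So where $a=b=0$,

$$q_0=4\,\partial_u\tau_0\,\partial_v\tau_0-(\partial_y\tau_0)^2\ge0 .$$

At such a point, $q_0=0$ forces $|y|\le6$ and $L=2(\partial_u+\partial_v\pm\partial_y)$.

In $\{1\le y\le5\}$ we have $\tau_0=u+v+2\theta(u)y$, and a direct calculation gives

$$q_0=4(h-a^2)=4h(1-\chi_0^2),\qquad Lu=2,\qquad L\zeta=Lz=0 . \tag{3.2}$$

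Hence $q_0\ge0$ everywhere. Its zeros with $a\ne0$ form the set $C_A=\{|u|<1,\ \zeta=z=0\}$, and those with $b\ne0$ form $C_B=\iota C_A$.

In $\{u\ge1,\ v\le-1,\ |y|\le5\}$ we have

$$\tau_0=u+v+2y=\zeta-\zeta\circ\iota,\qquad L=2(\partial_u+\partial_v-\partial_y). \tag{3.3}$$

Consider the orbit of $L$ starting at the point $P$ with $(u,v,y,z)=(-1,5,2,0)$, where $\zeta=\tau_0=0$. By (3.2) it crosses $C_A$ and reaches $(1,-5,2,0)$ at time $1$. By (3.3) it reaches $(5,-1,-2,0)=\iota P$ at time $3$. It is therefore closed, with period $6$. This orbit is $\gamma$.

*Step 2: every orbit segment of duration $12$ in $\{q_0=0\}$ lies on $\gamma$.* Outside $C_A\cup C_B$, such a segment has $\dot y=\pm2$ and $|y|\le6$. So it enters one of the two sets, say $C_A$, by time $6$. Within one more unit of time it leaves $C_A$ at a point $(1,v_1,2,0)$, with velocity $2(\partial_u+\partial_v-\partial_y)$.

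It cannot return directly to $C_A$, since $u\ge1$. It must therefore enter $C_B$ within four more units. The entry occurs at $v=-1$, $y=-2$. This forces $v_1=-5$, so the orbit is $\gamma$.

*Step 3: the average of $q_0$.* Let $\Phi_s$ be the flow of $L$. We claim that

$$q_1:=\frac1{12}\int_0^{12}q_0\circ\Phi_s\,ds\sim\min\big(1,\operatorname{dist}(\cdot,\gamma)^2\big). \tag{3.4}$$

The upper bound holds because $q_1\ge0$ vanishes on $\gamma$ and has bounded derivatives. By Step 2, $q_1>0$ off $\gamma$. It remains to prove the lower bound near $\gamma$ and at infinity.

An orbit starting near $\gamma$ crosses $\{u=0,\ y>0\}$ and afterwards $\{v=0,\ y<0\}$, both at times in $[1,11]$. Near $\gamma$, the functions $(\zeta,z,\tau_0)$ are coordinates on the first section and vanish on $\gamma$. By (3.2) and (3.3), the value of $\zeta\circ\iota$ at the second crossing is $\zeta-\tau_0+O(\zeta^2+z^2)$. Using (3.2) near both crossings, we get

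$$q_1\gtrsim\zeta^2+z^2+\big(\zeta-\tau_0+O(\zeta^2+z^2)\big)^2\gtrsim\zeta^2+z^2+\tau_0^2 .$$

Next suppose that $q_1(P_n)\to0$ along a sequence $P_n\to\infty$. Then $q_0(P_n)\to0$, so $y(P_n)$ is bounded. Pass to a subsequence and translate in those of $u,v,z$ which diverge. Then $L$ and $q_0$ converge locally to objects given by the same formulas, except that $\theta(u)$ or $\theta(v)$ becomes $\pm1$ if its argument diverges, and at least one of $a,b$ becomes zero. The limit has an orbit segment of duration $12$ in its zero set. By the argument of Step 2 this segment must visit both $C_A$ and $C_B$, one of which is absent. This contradiction proves (3.4).

*Step 4: the function $\bar\tau$.* Let

$$\varphi=\int_0^{12}\Big(1-\frac s{12}\Big)\,q_0\circ\Phi_s\,ds .$$

Then $L\varphi=q_1-q_0$. Since $\varphi\ge0$ vanishes on $\gamma$ and has bounded derivatives, (3.4) gives $|d\varphi|^2\lesssim q_1$. For $\bar\tau=\tau_0+c_0\varphi$ we find

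$$\bar q=(1-2c_0)q_0+2c_0q_1-c_0^2\,\bar G(d\varphi,d\varphi).$$

A small fixed $c_0>0$ gives (3.1) and $\partial_t\bar\tau\ge1$. On $\gamma$ we have $\bar\tau=0$ and $d\bar\tau=d\tau_0$. ∎

### 3.2. An exact solution near $z=0$

From now on $\varepsilon\in\{0,e^{-\lambda}\}$. The choice $\varepsilon=e^{-\lambda}$ will give property 3, and $\varepsilon=0$ will give property 4. Let

$$\mathcal S=\{|(t,x,y)|\le10,\ |z|\le\lambda^{-3}\}.$$

**Lemma 3.2.** *There are smooth functions $\phi_\varepsilon$, even in $z$ and continuous in $\alpha$, such that $\phi_\varepsilon-\phi_{\rm app}$ is negligible and supported in a fixed compact set, and*

$$\mathcal E(\phi_\varepsilon)=0\ \text{ on }\mathcal S,\qquad d\phi_\varepsilon=(1+\varepsilon)\,d\phi_0\ \text{ on }\mathcal S\cap\{z=0\}. \tag{3.5}$$

*Proof.* Let $f=\phi_{\rm app}|_{z=0}$. Take a real Schwartz function $K$ on $\mathbb R^3$ whose Fourier transform has compact support and equals $1$ near $0$. Put $f_*=\lambda^6K(\lambda^2\cdot)*f$. Since $|\partial^kf|\lesssim\lambda^{k-1}$ and the higher moments of $K$ vanish, $f_*-f$ is negligible. Moreover $f_*$ is entire, and $|\partial^2f_*|\lesssim\lambda$ when the imaginary parts of its arguments are at most $\lambda^{-2}$.

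We solve (1.1) in the $z$ direction, with data $\phi=(1+\varepsilon)f_*$ and $\partial_z\phi=0$ on $\{z=0\}$. About any real point of this hyperplane, subtract a constant from $\phi$ and magnify both $\phi$ and the coordinates by $\lambda^2$. The equation is unchanged.

On the unit polydisc, the rescaled data are within $O(\lambda^{-1})$ of a linear function $cu$ or $cv$ with $|c|\le C$. For gradients in a fixed complex neighborhood of these, $G$ is holomorphic and bounded, and $G^{zz}$ is close to $1$. The Cauchy–Kovalevskaya theorem gives a holomorphic solution on a polydisc. Its radius and the bound on the solution depend only on the bounds just stated, so they are independent of $\lambda$ and of the point.

By uniqueness, these local solutions are real, even in $z$, continuous in $\alpha$, and agree on overlaps. Undoing the scaling, we obtain a solution $\phi_*$ on $\{|z|\le c\lambda^{-2}\}$ with $|\partial^k\phi_*|\lesssim\lambda^{2k}$.

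The equation expresses $\partial_z^2\phi$ through derivatives containing at most one $\partial_z$. It holds exactly for $\phi_*$, and up to a negligible error for $\phi_{\rm app}$. By induction on the number of $z$ derivatives, every derivative of $\phi_*-\phi_{\rm app}$ is $O(\lambda^{-\infty})$ on $\{z=0\}$. Taylor's formula of order $j$ then gives, for $|z|\le2\lambda^{-3}$,

$$|\partial^k(\phi_*-\phi_{\rm app})|\lesssim\lambda^{2(k+j)}\lambda^{-3j}=\lambda^{2k-j}.$$

As $j$ is arbitrary, we may take

$$\phi_\varepsilon=\phi_{\rm app}+\chi(\lambda^3z)\,\chi\big(|(t,x,y)|/10\big)\,(\phi_*-\phi_{\rm app}).\qquad ∎$$

### 3.3. The closed null geodesic

Introduce the coordinates

$$\tilde u=u+\frac{\alpha^2b^2}{2\lambda}\sin2\lambda v,\qquad \tilde v=v+\frac{\alpha^2a^2}{2\lambda}\sin2\lambda u,$$

keeping $\mathbf y$. In each half-space $\pm y>0$ this is a shear. It is thus a volume preserving diffeomorphism, and its differential and the differential of its inverse are bounded and tempered.

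In $\{y>0\}$ we have $\partial_v=\partial_{\tilde v}$ and

$$\partial_u=\partial_{\tilde u}+\big(\alpha^2a^2\cos2\lambda u+O(\lambda^{-1})\big)\partial_{\tilde v},$$

while $\nabla_{\mathbf y}$ changes by $O(\lambda^{-1})\partial_{\tilde v}$. By (P4), on a fixed slab,

$$G[\phi_0](df,df)=-4f_uf_v+|\nabla_{\mathbf y}f|^2+4\alpha^2a^2(1+\cos2\lambda u)f_v^2+O(\lambda^{-1})|df|^2 .$$

The two oscillating terms cancel in the new coordinates.

In this subsection and the next we work in the new coordinates and drop the tildes. The objects $\bar G_\alpha,\bar\tau,\gamma$ are given by their previous formulas in these coordinates. On each fixed slab, the calculation above and (P4) give

$$G[\phi_0]=\bar G_\alpha+\lambda^{-1}R,\qquad |\partial_u^j\partial_{v,\mathbf y}^kR|\lesssim\lambda^j\ \text{ in }\{y>0\}. \tag{3.6}$$

The symmetric bounds hold in $\{y<0\}$, and $R$ is negligible for $|y|\le1$. In particular $G[\phi_0]$ has bounded first derivatives.

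**Proposition 3.3.** *There are $\alpha=1+O(\lambda^{-1})$, a closed curve $\gamma_\lambda\subset\{z=0\}$ within $O(\lambda^{-1})$ of $\gamma$, and a function $\tau$ equal to $\bar\tau$ outside a fixed neighborhood of $\gamma$, with the following properties. The curve $\gamma_\lambda$ is an integral curve of $-G[\phi_0]\,d\tau$ contained in $\{\tau=0\}$. On each fixed slab $\tau$ is tempered, and $q=-G[\phi_0](d\tau,d\tau)$ satisfies*

$$|d\tau-d\bar\tau|\lesssim\lambda^{-1},\qquad |\partial^2\tau|\lesssim1,\qquad q\sim\min\big(1,\operatorname{dist}(\cdot,\gamma_\lambda)^2\big),\qquad |\partial q|\lesssim\sqrt q . \tag{3.7}$$

*Proof.* Choose coordinates $(\psi,\xi^0,\xi^1,\xi^2)$ near $\gamma=\{\xi=0\}$, with $\psi\in\mathbb R/12\mathbb Z$, $\xi^0=\bar\tau$ and $\xi^2=z$. We take $\psi$ and $\xi^1$ even in $z$. We also take $\psi=u$ for $y\ge\frac12$ and $\psi=v+6$ for $y\le-\frac12$. These two expressions agree modulo $12$ on the straight parts of $\gamma$, so they can be interpolated with $L\psi=2$ on $\gamma$. Then (3.6) gives

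$$|\partial_\psi^j\partial_\xi^kR|\lesssim\lambda^j . \tag{3.8}$$

For covectors $p_\psi\,d\psi+p\cdot d\xi$ with $p_\psi$ near $0$ and $p$ near $e_0=(1,0,0)$, factor the quadratic form $-\bar G_\alpha$ as a positive function times $p_\psi+H(\psi,\xi,p,\alpha)$. This is possible because $L\psi>0$. The function $H$ is homogeneous of degree one in $p$. The strict convexity of the sections of a Lorentzian cone gives $H_{pp}\le0$, with kernel $\mathbb Rp$.

At $(\xi,p,\alpha)=(0,e_0,1)$, Lemma 3.1 gives

$$H=0,\qquad H_p=0,\qquad H_\xi=0,\qquad H_{\xi\xi}>0 .$$

Also $H_\alpha\le0$ there, with strict inequality where $a\ne0$. So $(0,e_0)$ is a periodic solution, for $\alpha=1$, of

$$\frac{d\xi}{d\psi}=H_p,\qquad \frac{dp}{d\psi}=-H_\xi . \tag{3.9}$$

Let $(\hat\xi,\hat p,\hat\alpha)$ be a periodic solution of the linearized system with $\hat p_0(0)=0$. By Euler's identity, $d\hat\xi^0/d\psi=H_\alpha\hat\alpha$. Hence $\hat\alpha=0$. It follows that

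$$\frac d{d\psi}(\hat\xi\cdot\hat p)=H_{pp}(\hat p,\hat p)-H_{\xi\xi}(\hat\xi,\hat\xi)\le0 .$$

Periodicity forces $\hat\xi=0$ and $\hat p\in\mathbb Re_0$. Since $H_{\xi p}e_0=H_\xi=0$, the vector $\hat p$ is constant, and so it vanishes.

Restrict (3.9) to the invariant set $\{\xi^2=p_2=0\}$ and normalize $p_0(0)=1$. We have shown that the map

$$\big(\xi^0(0),\xi^1(0),p_1(0),\alpha\big)\longmapsto(\xi^0,\xi^1,p_0,p_1)\Big|_{\psi=0}^{\psi=12}$$

has an invertible derivative at its zero $(0,0,0,1)$.

Let $H^\lambda$ be the Hamiltonian obtained in the same way from $G[\phi_0]$. It has the same invariant set. By (3.8), its map is continuous and uniformly within $O(\lambda^{-1})$ of the one above. Brouwer's theorem gives a zero within $O(\lambda^{-1})$ of $(0,0,0,1)$. This fixes $\alpha$ and a periodic solution $(\xi_\lambda(\psi),p_\lambda(\psi))$. By the equations of motion, $\xi_\lambda$, $p_\lambda-e_0$ and their first derivatives are $O(\lambda^{-1})$. Their derivatives of order $j\ge1$ are $O(\lambda^{j-2})$.

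Let $\gamma_\lambda=\{\xi=\xi_\lambda(\psi)\}$. With a small fixed $c>0$, define

$$\tau=\bar\tau+\chi(|\xi|/c)\,\big[p_\lambda(\psi)\cdot(\xi-\xi_\lambda(\psi))-\xi^0\big].$$

Both $\lambda(d\tau-d\bar\tau)$ and $\lambda(q-\bar q)$ satisfy (3.8). In particular the first two bounds in (3.7) hold.

By Hamilton's equations and Euler's identity, $\partial_\psi\tau+H^\lambda(\psi,\xi,\partial_\xi\tau)$ and its $\xi$-gradient vanish on $\gamma_\lambda$. Hence $q=dq=0$ on $\gamma_\lambda$, and this curve is tangent to $-G[\phi_0]\,d\tau$.

Since $\partial_\xi^2q=\partial_\xi^2\bar q+O(\lambda^{-1})$, we get $q\sim|\xi-\xi_\lambda|^2$ in a fixed neighborhood of $\gamma$. Outside it, $q\sim1$ by (3.1). Finally, $dq$ vanishes on $\gamma_\lambda$ and has bounded $\xi$ derivatives, so $|\partial q|\lesssim\sqrt q$. ∎

This value of $\alpha$ is fixed from now on.

### 3.4. Energy estimates

**Proposition 3.4.** *For every fixed $T$, equation (1.1) has a smooth solution $\phi=\phi_\varepsilon+w$ on $\{|\tau|\le T\}$. The function $w$ is negligible, has spatial support in a ball whose radius is a power of $\lambda$, and vanishes within distance $c\lambda^{-18}$ of $\gamma_\lambda$.*

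*Proof.* We may assume $T\ge1$. Use $(\tau,x,y,z)$ as coordinates, with their Lebesgue measure. Let $A$ be the tensor $(\partial_t\tau)^{-1}G[\phi_0]$ in these coordinates, and put $Q=-A^{00}$. By (3.6) and (3.7), $A$ is tempered and

$$|A|+|\partial A|\lesssim1,\qquad (A^{ij})\gtrsim1,\qquad Q\sim q,\qquad |\partial Q|\lesssim\sqrt Q .$$

The lower bound on $(A^{ij})$ uses $\bar G_\alpha\ge\eta^{-1}$ as quadratic forms.

*The regularized equation.* Set $\delta=\lambda^{-18}$, $m=\delta^2\chi(Q/\delta^2)$ and $\tilde Q=Q+m$. Since $\tau=0$ on $\gamma_\lambda$,

$$(\delta+|\tau|)^2\lesssim\tilde Q\lesssim1,\qquad |\partial\tilde Q|\lesssim\tilde Q^{1/2}. \tag{3.10}$$

Let $\tilde A$ be $A$ with $A^{00}$ replaced by $-\tilde Q$, and let $\mathcal L=\partial_\mu\tilde A^{\mu\nu}\partial_\nu$. We solve

$$(\partial_t\tau)^{-1}\mathcal E(\phi_\varepsilon+w)-\partial_\tau(m\,\partial_\tau w)=0,\qquad w=\partial_\tau w=0\ \text{ on }\{\tau=0\}. \tag{3.11}$$

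Because $\phi_\varepsilon-\phi_0$ is negligible, this has the form (2.4), with $f=-(\partial_t\tau)^{-1}\mathcal E(\phi_\varepsilon)$.

We check (2.5) for $\tau\ge0$. The case $\tau\le0$ follows by reversing $\tau$. Put

$$e_k=\sum_{|I|=k}J^0_{\tilde A}[\partial^Iw,\partial_\tau]=\frac12\sum_{|I|=k}\Big(\tilde Q\,|\partial_\tau\partial^Iw|^2+A^{ij}\,\partial_i\partial^Iw\,\partial_j\partial^Iw\Big),$$

and $e_{<k}=\sum_{j<k}e_j$. For $|I|=k$, (3.10) gives

$$|(\partial_\tau\tilde A)(d\partial^Iw,d\partial^Iw)|\lesssim\tilde Q^{-1/2}e_k .$$

The terms of order $k+1$ in $[\partial^I,\mathcal L]w$ have the form $\partial\tilde A^{\mu\nu}\,\partial_\mu\partial_\nu\partial^{k-1}w$. If $\mu=\nu=0$, the coefficient is $O(\tilde Q^{1/2})$. Otherwise the coefficient is bounded and the term contains a spatial derivative. In both cases the term is $O(e_k^{1/2})$. The lower order terms are $O(\lambda^Ce_{<k}^{1/2})$.

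Since $|\partial_\tau\partial^Iw|\lesssim\tilde Q^{-1/2}e_k^{1/2}$, identity (2.3) yields

$$\operatorname{div}J_{\tilde A}[\partial^Iw,\partial_\tau]+\partial^I\mathcal Lw\cdot\partial_\tau\partial^Iw\lesssim\tilde Q^{-1/2}\big(e_k+\lambda^Ce_{<k}\big).$$

Take $D_I=\partial^I$ and $Z_I=\lambda^{-n|I|}\partial_\tau$ for $|I|\le s$, with $n=n(s)$ large. Then (2.5) holds with

$$\beta=\frac{C_s}{\delta+|\tau|},\qquad \int_0^T\beta\lesssim\log\lambda .$$

Lemma 2.2 gives a negligible solution of (3.11) on $\{|\tau|\le T\}$.

*Removal of the regularization.* Let $\varpi=\chi(\lambda^8Q|_{\tau=0})$, a function of $(x,y,z)$, and consider the lens

$$\mathcal D=\{|\tau|\le\lambda^{-17}\varpi,\ (x,y,z)\in\operatorname{supp}\varpi\}.$$

On $\mathcal D$ we have $Q\lesssim\lambda^{-8}$. So $\mathcal D$ lies within $C\lambda^{-4}$ of $\gamma_\lambda$, hence in $\mathcal S$, and $f=0$ there by (3.5). Thus on $\mathcal D$ the function $w$ solves a linear homogeneous equation whose principal part differs negligibly from $\tilde A$.

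At points of $\mathcal D$ where $d\varpi\ne0$, we have $Q\ge\frac12\lambda^{-8}$, whereas $\lambda^{-17}|d\varpi|\lesssim\lambda^{-9}$. Therefore the hypersurfaces $\{\tau=r\varpi\}$, $|r|\le\lambda^{-17}$, are uniformly spacelike for that equation. Local uniqueness gives $w=0$ on $\mathcal D$.

Where $Q\le2\delta^2$, we have $|\tau|\lesssim\delta$ and $Q|_{\tau=0}\lesssim\delta$. This set lies in the interior of $\mathcal D$ and contains $\operatorname{supp}m$. So the added term in (3.11) vanishes identically, and $\phi_\varepsilon+w$ solves (1.1). ∎

### 3.5. The closed timelike curve

**Proposition 3.5.** *If $\varepsilon=0$, then $\gamma_\lambda$ is a closed null geodesic of $g[\phi]$, and $\tau$ is temporal off $\gamma_\lambda$. If $\varepsilon=e^{-\lambda}$, then $g[\phi]$ has a smooth closed timelike curve.*

*Proof.* Write $g_0=g[\phi_0]$ and parametrize $\gamma_\lambda$ by $\dot\gamma_\lambda=-\operatorname{grad}_{g_0}\tau$. Since $q=dq=0$ on the curve, it is an affinely parametrized null geodesic.

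If $\varepsilon=0$, then $g[\phi]=g_0$ within distance $c\lambda^{-18}$ of the curve. Elsewhere $q\gtrsim\lambda^{-36}$ and $g[\phi]-g_0$ is negligible. This proves the first assertion.

Now let $\varepsilon=e^{-\lambda}$. Put $r(s)=d\phi_0(\dot\gamma_\lambda(s))^2$, and let $\bar r$ be its mean over one period. In $\{y\ge1\}$, (P4) gives

$$d\phi_0(\dot\gamma_\lambda)=2\sqrt2\,a\cos\lambda u+O(\lambda^{-1}),\qquad \dot u=2+O(\lambda^{-1}).$$

Hence $\bar r\gtrsim1$. Choose a bounded periodic function $n$ with $2\dot n=\bar r-r$. Define $\gamma^\varepsilon$ by displacing $\gamma_\lambda(s)$ by $\varepsilon n(s)$ in the coordinate $\tau$.

The variation field $W=n\,\partial_\tau$ satisfies $g_0(W,\dot\gamma_\lambda)=-n$. Because $\gamma_\lambda$ is a null geodesic,

$$g_0(\dot\gamma^\varepsilon,\dot\gamma^\varepsilon)=2\varepsilon\frac d{ds}\,g_0(W,\dot\gamma_\lambda)+O(\lambda^C\varepsilon^2)=-2\varepsilon\dot n+O(\lambda^C\varepsilon^2).$$

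The curve $\gamma^\varepsilon$ lies in $\{z=0\}$, inside the neighborhood where $w=0$. So $d\phi=(1+\varepsilon)d\phi_0$ along it. Since $\kappa(0)=1$ and $X$ is small, (1.2) gives $g[\phi]\le g_0-\varepsilon\,d\phi_0\otimes d\phi_0$ there. Consequently

$$g[\phi](\dot\gamma^\varepsilon,\dot\gamma^\varepsilon)\le-\varepsilon(2\dot n+r)+O(\lambda^C\varepsilon^2)=-\varepsilon\bar r+O(\lambda^C\varepsilon^2)<0.\qquad ∎$$

## 4. Smooth solution in the diffraction region II

We return to Minkowski coordinates. Sections 4 and 5.1 treat positive times. They use only (P1)–(P3) and (P5), which are invariant under $(u,v)\mapsto(-u,-v)$. The same arguments therefore apply to negative times.

### 4.1. A temporal function

**Lemma 4.1.** *There are a constant $T_1$ and a function $\sigma$ on $\{t\ge T_1\}$ such that $\sigma-t$ and all its derivatives are bounded, $\partial_t\sigma\ge\frac12$, and*

$$\eta^{-1}(d\sigma,d\sigma)\le-\tfrac12,\qquad G[\phi_{\rm app}](d\sigma,d\sigma)\le-\tfrac12 .$$

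*Proof.* Fix a constant $K\ge\sup|\partial_u\phi_A|^2$. Set

$$\sigma=t+\sigma_A+\sigma_A\circ\iota,\qquad \sigma_A=K\,\chi\Big(\frac{|(u,\mathbf y)|}{c_1t}\Big)\int_0^U\chi(s)\,ds .$$

We choose $c_1$ small and then $T_1$ large. Both $\sigma_A$ and $\phi_A$ are then supported in $\{x>0\}$ for $t\geq T_1$, so by symmetry it suffices to consider $x\ge0$.

On the support of $\sigma_A$, (2.1) gives $dU=du+O(c_1)$, and the higher derivatives of $U$ are bounded. Thus

$$d\sigma=dt+n\,du+O\big(Kc_1+K/(c_1t)\big),\qquad 0\le n\le K,$$

where $n=K\chi(|(u,\mathbf y)|/(c_1t))\chi(U)$. We have $\eta^{-1}(dt+n\,du,dt+n\,du)=-1-2n$. By (2.2), replacing $\eta^{-1}$ with $G[\phi_A]$ adds $(\partial_u\phi_A)^2+O(\lambda^{-1})$.

On $\operatorname{supp}\phi_A$ we have $|U|\le1$ and $|u|\le c_1t/2$. If $|\mathbf y|\le c_1t/2$, then $n=K$. Otherwise $|Y|\gtrsim c_1\min(t,\lambda)$, so $\partial_u\phi_A$ is as small as we please. The lemma follows in both cases. ∎

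Fix $T_2>T_1+\sup|\sigma-t|$, independently of $\lambda$. Choose $T$ in Proposition 3.4 so large that $\{|\tau|<T\}$ contains $\{\sigma=T_2\}$ and its analogue in the past.

### 4.2. Energy estimates

**Proposition 4.2.** *The solution extends smoothly to $\{T_2\le\sigma\le2\lambda^{15}\}$. There $\phi-\phi_{\rm app}$ is negligible, with spatial support in a ball whose radius is a power of $\lambda$.*

*Proof.* We apply Lemma 2.2 to $w=\phi-\phi_{\rm app}$ in the coordinates $(\sigma,x,y,z)$. We use the Minkowski volume form and

$$A=G[\phi_{\rm app}]=\eta^{-1}+H_A+H_B .$$

Here $H_A$ and $H_B$ are supported in the respective packets. By (P3), the components of $H_A$ in the primed frame satisfy

$$|\partial'^kH_A|\lesssim(\lambda+|t'|)^{-2}. \tag{4.1}$$

Fix $s$. Let $n=n(s)$ be a large exponent, and define the nonincreasing function

$$\omega(r)=1\quad(r\le2),\qquad \omega(r)=(\lambda r)^{-n(1-\chi(r/2))}\quad(r\ge2).$$

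Put

$$W_A=\omega(u)\,e^{-\arctan(t'/\lambda)},\qquad J_{(A)}=\sum_{|I|\le s}J_A[\partial'^Iw,\,W_A\partial_{t'}],\qquad e_A=\sum_{|I|\le s}|\partial'\partial'^Iw|^2 .$$

Define $W_B$, $J_{(B)}$ and $e_B$ in the same way in the oppositely boosted frame, with $v$ in place of $u$. Let $J=J_{(A)}+J_{(B)}$. Both $e_A$ and $e_B$ are comparable to $e=|\partial^{\le s}\partial w|^2$ up to powers of $\lambda$.

*Positivity.* We have $\partial_{t'}=\lambda^{-1}\partial_t+(\lambda-\lambda^{-1})\partial_v$. For $g[\phi_{\rm app}]$, the vector $\partial_t$ is uniformly timelike and $\partial_v$ is causal. By Lemma 4.1, $d\sigma$ is uniformly timelike. The dominant energy property of the scalar energy momentum tensor gives

$$J_A^0[f,\partial_{t'}]\gtrsim\lambda^{-1}|\partial f|^2 .$$

Also $W_A+W_B\ge\lambda^{-C}$, since $\min(u,v)\le t\lesssim\lambda^{15}$. This proves the first inequality in (2.5).

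*Comparison of the weights.* On $\operatorname{supp}\phi_A$ we have $v\ge4$ and $u\le1+v/\lambda$. If $u\le2$, then $\omega(v)/\omega(u)\le\lambda^{-n}$. If $u\ge2$, then $u\le2v/\lambda$, so $\omega(v)/\omega(u)\le(2/\lambda)^n$. Hence

$$W_B\lesssim\lambda^{-n}W_A\ \text{ on }\operatorname{supp}\phi_A,\qquad W_A\lesssim\lambda^{-n}W_B\ \text{ on }\operatorname{supp}\phi_B . \tag{4.2}$$

*The divergence.* The left side of the second inequality in (2.5) is linear in the tensor $A$. We estimate the three contributions of $J_{(A)}$.

For $\eta^{-1}$ there are no commutators, and only the derivative of $W_A$ remains. The flat current is future causal and $\omega'\le0$. So this contribution is at most

$$-\frac{\lambda}{2(\lambda^2+t'^2)}\,W_Ae_A . \tag{4.3}$$

Since $|\partial'W_A|\lesssim W_A$, (4.1) bounds the contribution of $H_A$ by $C(\lambda+|t'|)^{-2}W_Ae_A$. For large $\lambda$, half of (4.3) absorbs it.

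The contribution of $H_B$ is supported in $\operatorname{supp}\phi_B$. By (4.2), it is

$$O(\lambda^{C_s}W_Ae)=O(\lambda^{C_s-n}W_Be),$$

with an exponent $C_s$ independent of $n$. On this support all coordinates are $O(\lambda^{15})$. So the analogue of (4.3) for $J_{(B)}$ is at most $-\lambda^{-C_s'}W_Be$, with $C_s'$ also independent of $n$. Half of it absorbs the contribution of $H_B$ once $n>C_s+C_s'$.

The terms from $J_{(B)}$ are treated symmetrically. Thus (2.5) holds with $\beta=0$, and Lemma 2.2 applies. By uniqueness, the new solution agrees with that of Proposition 3.4 near $\{\sigma=T_2\}$. ∎

## 5. Globally smooth solution in the dispersive region III

### 5.1. Decay

We use Klainerman's vector field method [16]; see also [13, Chapter 6]. For functions with compact spatial support and $t\ge0$, the Klainerman–Sobolev inequality gives

$$(1+t)\|f(t)\|_{L^\infty}\lesssim\sum_{|I|\le2}\|\Gamma^If(t)\|_{L^2}. \tag{5.1}$$

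Let $T_3=\lambda^{15}$ and $N_s(t)=\sum_{|I|\le s}\|\partial\Gamma^I\phi(t)\|_{L^2}$. By (P5) and Proposition 4.2, $N_6(T_3)\le C_0\lambda^7$.

Equation (1.1) has the form $\Box\phi+H^{\mu\nu}(\partial\phi)\partial_\mu\partial_\nu\phi=0$, with $H=O(|\partial\phi|^2)$. Assume that $N_6\le C_1\lambda^7$ on $[T_3,t]$. By (5.1),

$$|\partial\Gamma^I\phi|\lesssim C_1\lambda^7t^{-1}\le C_1\lambda^{-8}\qquad(|I|\le4).$$

Commute the equation with $\Gamma^I$, $|I|\le s$. Each commutator term is bounded by products of at least three factors $\partial\Gamma^J\phi$ with $|J|\le s$. All factors but one have $|J|\le(s+1)/2$. For $s=6$, the standard energy inequality therefore gives

$$N_6(t)\le CN_6(T_3)\exp\Big(C\int_{T_3}^tC_1^2\lambda^{14}r^{-2}\,dr\Big)\le2CC_0\lambda^7 .$$

This closes the bootstrap with $C_1=4CC_0$. Hence the solution is smooth for all $t\ge T_3$, and $|\partial\phi|\lesssim\lambda^{-8}$ there.

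Now fix $\lambda$. For $s\ge7$, (5.1) bounds the low order factors by $CN_{s-1}/t$. By induction and Grönwall's inequality, every $N_s$ is bounded in time. Thus $|\partial^k\phi|\le C_k/t$ for $k\ge1$. Also $\|\Box\phi(t)\|_{L^2}=O(t^{-2})$, which gives convergence to a free wave in the energy norm.

### 5.2. Proof of the main results

*Proof of Theorem 1.1.* Sections 3, 4 and 5.1, with their counterparts for negative times, give a global smooth solution with property 2. It has compact spatial support, and $X=O(\lambda^{-2})$ everywhere. So property 1 holds for large $\lambda$.

The function $\sigma$ is uniformly temporal for $g[\phi]$ on all of $\{\sigma\ge T_2\}$. This follows from Lemma 4.1, using Proposition 4.2 in region II and the smallness of $\partial\phi$ in region III. A future directed causal curve cannot leave this set, and $\sigma$ increases along it. The analogous statement holds in the past.

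Every closed causal curve therefore lies between the two hypersurfaces, inside a bounded time slab. It must meet $\operatorname{supp}\phi$, and outside that support it is causal for $\eta$. Hence all closed causal curves lie in one compact set. For $\varepsilon=e^{-\lambda}$, Proposition 3.5 now gives property 3.

Let $\varepsilon=0$. Between the two hypersurfaces, $\tau$ is nondecreasing along future directed causal curves and strictly increasing off $\gamma_\lambda$. So $\gamma_\lambda$ is the only closed causal curve.

Take a point near $\gamma_\lambda$ with $\tau<0$, and a past inextendible causal curve from it. Along this curve, first $\tau$ and then the past analogue of $\sigma$ are uniformly temporal. The curve cannot escape to spatial infinity while these functions stay bounded. It therefore crosses $\{t=-T\}$ for all large $T$.

Thus $\gamma_\lambda$ lies in the closure of the future domain of dependence of $\{t=-T\}$. Being a closed causal curve, it does not meet that domain. So it lies on the Cauchy horizon, which proves property 4. ∎

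*Proof of Corollary 1.2.* Take the solution with property 3 and replace it by $\rho\,\phi(\cdot/\rho)$. This multiplies $\sup_t\|\partial\phi(t)\|_{L^2}$ by $\rho^{3/2}$, so that norm is at most $\epsilon_0/2$ for small $\rho$. By property 2, the remaining norms tend to zero as $t\to-\infty$. Now translate a sufficiently early slice to $\{t=0\}$. ∎

## Appendix A. Existence of the wave packets

We prove Proposition 2.1. The coordinates (2.1) are those of the lens transform for the Schrödinger equation [18]. They allow us to use the usual profile expansion of nonlinear geometric optics [11, 17] for all times at once.

**The equation in lens coordinates.** Let $\vartheta=\lambda U$. Then $u'=\vartheta+|Y|^2\tan V$, $v'=\tan V$ and $\mathbf y=Y/\cos V$. This gives $\eta=\Omega^{-2}\hat\eta$, where

$$\hat\eta=-d\vartheta\,dV-|Y|^2dV^2+|dY|^2,\qquad \hat\Box=-4\partial_\vartheta\partial_V+4|Y|^2\partial_\vartheta^2+\Delta_Y .$$

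Write $F(X)=1+XF_1(X)$, $\phi=\Omega\Psi$ and $\hat X=\hat\eta^{-1}(d\phi,d\phi)$. Since $\hat\Box\Omega^{-1}=0$,

$$\Omega^{-3}\mathcal E(\phi)=\hat\Box\Psi+\Omega\operatorname{div}_{\hat\eta}\Big(\hat XF_1(\Omega^2\hat X)\operatorname{grad}_{\hat\eta}\phi\Big). \tag{A.1}$$

The last term is odd and at least cubic in $\Psi$. Its Taylor coefficients are polynomial in $Y$ and smooth for $V\in[-\frac\pi2,\frac\pi2]$.

**The profiles.** We treat $U$ and $\vartheta$ as independent variables, replacing $\partial_\vartheta$ in (A.1) by $\partial_\vartheta+\lambda^{-1}\partial_U$. Let $\mathcal P$ be the class of real smooth functions of $(U,\vartheta,V,Y)$, with $|V|\le\frac\pi2$, which are

- supported in $\{|U|\le1\}$;
- Schwartz in $Y$ and even in $Y_2$;
- trigonometric polynomials in $\vartheta$ containing only odd harmonics.

Substitute the formal series $\Psi=\sum_{j\ge1}\lambda^{-j}\Psi_j$ into (A.1). The terms of order $\lambda^{-j}$ give $\hat\Box\Psi_j=R_j$. Here $R_1=0$, and $R_j$ depends only on $\Psi_1,\dots,\Psi_{j-1}$. Since the nonlinearity is odd, $R_j\in\mathcal P$ whenever the earlier profiles belong to $\mathcal P$.

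On the harmonic $e^{im\vartheta}$, with $m$ odd, the operator $\hat\Box$ acts as

$$-4im\,\partial_V+\Delta_Y-4m^2|Y|^2 .$$

This is the Schrödinger operator of a harmonic oscillator, whose evolution preserves the Schwartz class. So we can solve successively for $\Psi_j\in\mathcal P$, with

$$\Psi_1|_{V=0}=\sqrt2\,\alpha\,a(U,Y)\sin\vartheta,\qquad \Psi_j|_{V=0}=0\quad(j\ge2).$$

Each $\Psi_j$ is a polynomial in $\alpha$. By induction from the equations, every $\partial_V^k\Psi_j|_{V=0}$ vanishes for $(U,Y)\notin\operatorname{supp}a$.

Borel's lemma gives a function $\Psi$, smooth in $\lambda^{-1}$ and $\alpha$, with this Taylor series in $\lambda^{-1}$. It is periodic in $\vartheta$ and keeps the support, parity and Schwartz bounds of the class $\mathcal P$. For this $\Psi$, the right side of (A.1) is $O(\lambda^{-\infty})$ in every Schwartz seminorm.

Take a smooth $\chi_1(y)$ equal to $1$ for $y\le1$ and to $0$ for $y\ge\frac54$. Define

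$$\phi_A=\chi\big(2|Y|/\sqrt\lambda\big)\,\Big(1-\chi_1(y)\,\chi\big(v/\sqrt\lambda\big)\Big)\,\Omega\,\Psi(U,\lambda U,V,Y).$$

Both cutoffs change $\Psi$ by $O(\lambda^{-\infty})$ in every Schwartz seminorm. For the first, this follows from the decay in $Y$. The second acts only where $Y_1\le\frac54$ and $|V|\le2\lambda^{-1/2}$. On $\{Y_1\le\frac54\}$, the function $\Psi$ vanishes to infinite order at $(V,\lambda^{-1})=(0,0)$, which gives the claim. Property (P2) is immediate from the definition.

**Proof of (P1) and (P3).** Acting on profiles,

$$\partial_{u'}=\partial_\vartheta+\lambda^{-1}\partial_U,\qquad \nabla_{\mathbf y}=\Omega\nabla_Y-2\sin V\,Y\,\partial_{u'},$$

$$\partial_{v'}=\Omega^2\partial_V-\Omega\sin V\,Y\cdot\nabla_Y-\cos2V\,|Y|^2\partial_{u'} .$$

These operators preserve bounded families of the form $\Omega$ times a Schwartz profile. This gives (P1) and the first bound in (P3). On the support, $|u'|\le\lambda+|v'||Y|^2$. Hence $\lambda+|t'|\lesssim\lambda\Omega^{-1}\langle Y\rangle^2$, which gives the second bound.

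**Proof of (P4).** By (P2), $u$ and $v$ are bounded on the support within a fixed slab. There each of

$$U-u,\qquad \lambda U-\lambda u,\qquad V,\qquad Y-\mathbf y,\qquad \Omega-1$$

is $\lambda^{-1}$ times a function of $(v,\mathbf y)$ whose derivatives grow at most polynomially in $\mathbf y$, uniformly in $\lambda$. Also $\Psi=\lambda^{-1}\Psi_1+O(\lambda^{-2})$ in every Schwartz seminorm. Taylor's formula about $(u,\lambda u,0,\mathbf y)$ gives (P4).

**Proof of (P5).** Let $|t|\ge\lambda^2$ and $r^2=x^2+|\mathbf y|^2$. On the support we have $|v|\sim|t|$ and $r\lesssim|t|$, and (2.1) gives

$$U=\frac{t^2-r^2+|Y|^2}{v}.$$

So $|t^2-r^2|\lesssim|t|$, and the support at time $t$ has volume $O(t^2)$.

On the support, $\Gamma^I(t^2-r^2)=O(|t|)$, $\Gamma^IY=O(\lambda)$, $\Gamma^IV=O(1)$ and $\Gamma^I\Omega=O(\lambda/|t|)$. It follows that $\Gamma^IU=O(1)$. Therefore $|\Gamma^I\phi_A|\lesssim\lambda^{|I|}/|t|$, which proves (P5). ∎
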